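\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Extensions via finite covers]{Extensions in Cluster Categories of Marked Surfaces via Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crossing of two arcs in an unpunctured marked surface can be smoothed in two ways.
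\c{C}anak\c{c}\i\ and Schroll proved that the two smoothings are the middle terms of non-split
triangles in the cluster category, the second under a restriction on the crossing. They deduced
bases of the extension spaces between string modules over the Jacobian algebra.

We give a short proof of these results, with no restriction on the crossing. We pass to a finite
cover in which the two arcs are the diagonals of an embedded quadrilateral. There the extension
space is one-dimensional, and the middle term is determined by crossing numbers.
\end{abstract}

\maketitle

\section{Introduction}

A triangulation $T$ of a surface $(S,\M)$ with marked points on the boundary determines a quiver
with potential \cite{ABCP,L}, and hence a Jacobian algebra $J$ and a cluster category $\C$
\cite{A}. Much of their structure is visible in the surface. Arcs, which we allow to cross
themselves, give the string modules over $J$ and the string objects of $\C$. The shift functor
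moves the endpoints of an arc along the boundary \cite{BZ}, and the dimension of the extension
space between two string objects counts the crossings of the arcs \cite{ZZZ}. For a polygon this
picture goes back to \cite{CCS}.

The middle terms of the extensions were determined by \c{C}anak\c{c}\i\ and Schroll \cite{CS}.
The purpose of this paper is to give a simpler proof of their main theorem, in the following form.

\medskip
\noindent\textbf{Theorem~\ref{main}.} \emph{Let $\gamma_1,\gamma_2$ be arcs, possibly equal, and let
$\{\gamma_3,\gamma_4\}$ and $\{\gamma_5,\gamma_6\}$ be the two smoothings of one of their crossings,
labelled as in Figure~\ref{quad}. Then $\C$ contains non-split triangles
\[
\gamma_2\to\gamma_3\oplus\gamma_4\to\gamma_1\to\gamma_2[1]
\qquad\text{and}\qquad
\gamma_1\to\gamma_5\oplus\gamma_6\to\gamma_2\to\gamma_1[1],
\]
where boundary segments are zero. They can be chosen so that, as the crossing varies, they form
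bases of $\Ext^1_\C(\gamma_1,\gamma_2)$ and $\Ext^1_\C(\gamma_2,\gamma_1)$.}
\medskip

In \cite[Theorem 4.1]{CS} the second triangle is obtained when the crossing does not lie in a
self-crossing overlap, and the remaining case is \cite[Question 4.3]{CS}. Our argument does not
distinguish between these cases. It also gives the results on modules in
\cite[Theorem 3.7, Corollary 4.4]{CS}, again for all crossings. The three types of crossing in the
next statement are recalled in Section~\ref{types}.

\medskip
\noindent\textbf{Corollary~\ref{modules}} (abridged)\textbf{.} \emph{Let $M_1,M_2$ be the string modules of
arcs $\gamma_1,\gamma_2\notin T$. Smoothing the crossings at which $M_1$ crosses $M_2$ in a module
or in an arrow gives a basis of $\Ext^1_J(M_1,M_2)$. If $t$ is the number of crossings in a
$3$-cycle, then
\[
\dim\Ext^1_J(M_1,M_2)+\dim\Ext^1_J(M_2,M_1)=\Int(\gamma_1,\gamma_2)-t .
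\]}

The proof in \cite{CS} uses snake graph calculus to construct short exact sequences, and lifts them
to $\C$. The other triangles are reached by changing the triangulation, in some cases after adding
marked points which are then removed by Iyama--Yoshino reduction. This requires a case analysis of
the crossing and of the endpoints of the arcs. It also requires Amiot's appendix to \cite{CS}, which
shows that the labelling of objects by arcs survives a change of triangulation.

Bases of the extension spaces between string modules have since been found for all gentle algebras,
by mapping cone calculus in the derived category \cite{CPS} and by computing in an enlarged gentle
algebra \cite{BDMTY}. These bases account only for the triangles that come from short exact
sequences. Christ \cite[Section 6.3]{Ch} describes both smoothings of a crossing as cones in the
$1$-periodic topological Fukaya category, and identifies $\C$ with a stable category of that
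category. His approach uses perverse schobers, exact $\infty$-categories and Higgs categories. In
view of these works we claim no priority for removing the restriction on the crossing. Our
contribution is the proof.

The idea is to keep the triangulation and unwrap the surface. Since $\pi_1(S)$ is residually finite,
there is a finite cover in which the crossing arcs become the diagonals of an embedded quadrilateral.
The middle term $E$ of their extension has no extensions with either diagonal, while each summand of
$E$ receives a map from one diagonal and maps to the other. This forces $E$ to consist of two
opposite sides. Restriction of scalars between Ginzburg algebras carries the triangle back to $S$.
One argument thus gives both triangles for every crossing, without snake graphs, mutation or
reduction.

Several ingredients are known. Lemma~\ref{hom} is Crawley-Boevey's description of morphisms between
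string modules \cite{CB}, written in terms of a cyclic order. Combining it with a formula of Palu to
count extensions is the method of Zhang, Zhou and Zhu \cite{ZZZ}. Push-down functors between cluster
categories were constructed by Paquette and Schiffler \cite{PS}; see also \cite{AP}. We include short
proofs of these three facts. Embedding a compact set in a finite cover is a standard device in
topology \cite{Sc}, and Step~1 of the main proof is the usual argument for exchange pairs
\cite{BMRRT}. The results that we quote without proof are collected in Section~\ref{background}.
None of them is taken from \cite{CS}.

\section{Background on surfaces and their categories}\label{background}

We work over an algebraically closed field $k$.

\subsection{Marked surfaces and chords}

Let $S$ be a compact connected oriented surface with non-empty boundary. Let $\M\subset\partial S$
be a finite set meeting every boundary component, with $|\M|\geq4$ if $S$ is a disc. An \emph{arc} is
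a homotopy class of unoriented curves with endpoints in $\M$ which is neither contractible nor a
boundary segment. It may cross itself. We fix an arbitrary triangulation $T$.

Let $\tS$ be the universal cover, $\pi$ its group of deck transformations and $\tT$ the lifted
triangulation. The group $\pi$ is free, hence torsion-free and residually finite. The dual graph of
$\tT$ is a tree whose edges are the arcs of $\tT$. A \emph{polygon} is the union of the triangles in
a finite subtree, and its \emph{diagonals} are the edges of that subtree. A polygon is a disc with its
vertices on its boundary, and every compact subset of $\tS$ lies in a polygon.

It follows that the marked points of $\tS$ are cyclically ordered. A chain of inequalities such as
$a<b<c<d$ lists points in this order, going round at most once. Intervals such as $[a,b)$ refer to
the same order. Each marked point $x$ has an immediate predecessor $x^-$ and an immediate successor
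$x^+$, its neighbours along $\partial\tS$.

A \emph{chord} is an unordered pair $xy$ of distinct marked points of $\tS$. It is a chord \emph{of} a
polygon if $x$ and $y$ are vertices of that polygon. The group $\pi$ acts freely on chords, and the
orbits are the arcs and boundary segments of $S$. We often denote an arc by one of its lifts. Two
chords \emph{cross} if they can be written as $ac$ and $bd$ with $a<b<c<d$. In that case any two
curves representing them meet.

Give $S\setminus\M$ a hyperbolic metric in which the triangles of $T$ are ideal. Geodesic arcs are in
minimal position, and two distinct lifts meet, in a single point, exactly when their chords cross.
So a \emph{crossing of $\gamma_1$ with $\gamma_2$} is the same as a $\pi$-orbit of pairs of lifts
\[
\gamma_1=bd,\qquad \gamma_2=ac,\qquad a<b<c<d .
\]
The number of crossings is $\Int(\gamma_1,\gamma_2)$. As in \cite{CS}, a self-crossing of $\gamma$
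contributes $2$ to $\Int(\gamma,\gamma)$. The two smoothings of the crossing are
\[
\gamma_3=bc,\quad\gamma_4=ad\qquad\text{and}\qquad\gamma_5=ab,\quad\gamma_6=cd .
\]
Replacing $(a,b,c,d)$ by $(b,c,d,a)$ gives the \emph{opposite} crossing, of $\gamma_2$ with
$\gamma_1$, and exchanges the two smoothings. Doing so twice gives back the original crossing.

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\coordinate (a) at (0,0); \coordinate (b) at (2,0);
\coordinate (c) at (2,2); \coordinate (d) at (0,2);
\draw (a)--node[below]{$\gamma_5$}(b)--node[right]{$\gamma_3$}(c)
 --node[above]{$\gamma_6$}(d)--node[left]{$\gamma_4$}(a);
\draw[thick] (a)--node[pos=.76,fill=white,inner sep=2pt]{$\gamma_2$}(c);
\draw[thick] (b)--node[pos=.76,fill=white,inner sep=2pt]{$\gamma_1$}(d);
\node[below left] at (a) {$a$}; \node[below right] at (b) {$b$};
\node[above right] at (c) {$c$}; \node[above left] at (d) {$d$};
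\end{tikzpicture}
\caption{A crossing and its smoothings, lifted to $\tS$.}\label{quad}
\end{figure}

\subsection{Jacobian algebras and string modules}\label{strings}

The vertices of the quiver $\tQ$ are the arcs of $\tT$. Whenever $u<v<w$ are the vertices of a
triangle and $uv,uw$ are arcs, there is an arrow $uw\to uv$. (For the opposite convention, reverse the
cyclic order.) Put $Q=\tQ/\pi$, and let $W$ be the sum of the $3$-cycles given by the internal
triangles of $T$. The Jacobian algebra $J=J(Q,W)$ is finite dimensional and gentle \cite{ABCP}. We
compose paths from left to right and use right modules.

The arcs of $\tT$ crossing a chord $xy$ form a path in the dual tree, and every non-empty finite path
arises in this way. These arcs are a basis of the \emph{string module} $M(xy)$. An arrow of $Q$ sends
a basis element $\sigma$ to a basis element $\rho$ if it lifts to an arrow $\sigma\to\rho$, and it
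kills $\sigma$ if there is no such $\rho$. Thus $M(xy)=0$ if $xy$ is in $\tT$ or is a boundary segment.

By \cite{BR,ABCP}, every indecomposable $J$-module is a string module or a band module. The support
of a band module is the image in $T$ of an infinite periodic path in the dual tree.

\subsection{Cluster categories}

The Ginzburg dg algebra $\Gamma$ is the graded path algebra generated by the arrows $\alpha$ of $Q$,
reversed arrows $\alpha^*$ of degree $-1$, and a loop $t_i$ of degree $-2$ at each vertex $i$. Its
differential is given by
\[
d\alpha=0,\qquad d\alpha^*=\partial_\alpha W,\qquad
dt_i=e_i\sum_\alpha(\alpha\alpha^*-\alpha^*\alpha)e_i ,
\]
and $H^0\Gamma=J$. Our arguments apply equally to its completion. The cluster category
$\C=\C(S,\M)$ is the Verdier quotient of $\per\Gamma$ by the dg modules with finite dimensional total
cohomology.

The category $\C$ is Hom-finite, Krull--Schmidt and $2$-Calabi--Yau, and $\Gamma$ is a cluster-tilting
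object with endomorphism algebra $H^0\Gamma$ \cite{A}. The functor $F=\Hom_\C(\Gamma[-1],-)$ induces
an equivalence $\C/(\add\Gamma)\to\md J$. If $X\notin\add\Gamma$ is indecomposable, then
$F(X[\pm1])\cong\tau^{\pm1}FX$, where $\tau$ is the Auslander--Reiten translation \cite{KR,KZ}.

An arc $i\in T$ is identified with the object $e_i\Gamma$. Any other arc $\gamma$ is identified with
the unique indecomposable object whose image under $F$ is $M(\gamma)$. Boundary segments are zero. By
\cite[Proposition 1.3]{BZ}, the shift, which is the Auslander--Reiten translation of $\C$, is given by
\begin{equation}\label{shift}
(xy)[1]\cong x^-y^- .
\end{equation}
Write $h(X,Y)=\dim\Hom_J(FX,FY)$. By \cite[Lemma 3.3]{P}, the space of maps $X\to Y[1]$ factoring
through $\add\Gamma$ is dual to $\Hom_J(FY,F(X[1]))$. Hence, for all $X,Y\in\C$,
\begin{equation}\label{palu}
\dim\Ext^1_\C(X,Y)=h(X,Y[1])+h(Y,X[1]).
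\end{equation}
Finally, by the Auslander--Reiten formulas, $\Ext^1_J(M,N)$ is dual to a quotient of
$\Hom_J(N,\tau M)$ and to a quotient of $\Hom_J(\tau^{-1}N,M)$. So for indecomposable
$X,Y\notin\add\Gamma$,
\begin{equation}\label{AR}
\dim\Ext^1_J(FX,FY)\leq\min\{h(Y,X[1]),\,h(Y[-1],X)\}\leq\dim\Ext^1_\C(X,Y).
\end{equation}

\section{Crossings, string modules and finite covers}

\subsection{Counting morphisms and extensions}

\begin{Lemma}\label{hom}
Let $\gamma,\delta$ be arcs and fix a lift $x'y'$ of $\delta$. Then $h(\gamma,\delta)$ is the number
of lifts $xy$ of $\gamma$ such that, for a suitable naming of the endpoints of the two chords, some
arc $uv$ of $\tT$ satisfies
\[
u<x\leq x'<v<y\leq y'<u .
\]
\end{Lemma}

\begin{proof}
A linear map $f\colon M(\gamma)\to M(\delta)$ respecting the vertices of $Q$ has one matrix entry
$f_\sigma$ for each lift $xy$ of $\gamma$ and each arc $\sigma\in\tT$ crossing both $xy$ and $x'y'$.
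Put $f_\sigma=0$ if $\sigma$ does not cross both. Then $f$ is a homomorphism if and only if, for each
lift $xy$,
\[
f_\sigma=f_\rho\quad\text{for all arrows $\sigma\to\rho$ of $\tQ$ such that $\sigma$ crosses $xy$ and
$\rho$ crosses $x'y'$.}
\]
So we may treat each lift separately. The arcs crossing both chords form a path $I$ in the dual tree,
which we may assume to be non-empty. Consecutive arcs of $I$ are joined by an arrow, so $f$ is
constant on $I$. The remaining equations come from the triangles at the two ends of $I$.

Name the endpoints so that $x$ and $x'$ lie beyond the same end of $I$. Let $u<w<v$ be the triangle
at this end, with $uv\in I$ and $x,x'\in(u,v)$. Since $uw,wv\notin I$, the point $w$ lies weakly
between $x$ and $x'$. An arrow $uv\to uw$ forces the constant to vanish exactly when $x'\in(u,w)$, and
an arrow $wv\to uv$ does so exactly when $x\in(w,v)$. Neither happens if and only if $x\leq x'$ in
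$(u,v)$. In the same way the other end gives the condition $y\leq y'$ in $(v,u)$.
\end{proof}

\begin{Proposition}\label{count}
Let $\gamma_1,\gamma_2$ be arcs.
\begin{enumerate}
\item $h(\gamma_1,\gamma_2[1])$ is the number of crossings $a<b<c<d$ of $\gamma_1$ with $\gamma_2$ for
which some arc of $\tT$ joins $[a,b)$ to $[c,d)$.
\item $\dim\Ext^1_\C(\gamma_1,\gamma_2)=\Int(\gamma_1,\gamma_2)$ \textup{(cf.\ \cite{ZZZ})}.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By \eqref{shift} we apply Lemma~\ref{hom} to the chords $bd$ and $c^-a^-$. The condition
$u<b\leq c^-<v<d\leq a^-<u$ says precisely that $a\leq u<b<c\leq v<d<a$.

(2) Given a crossing, put $A=[a,b)$, $B=[b,c)$, $C=[c,d)$ and $D=[d,a)$. By (1) and \eqref{palu} we
must show that $\tT$ has an arc from $A$ to $C$ or an arc from $B$ to $D$, but not both. Two such arcs
would cross, so we need only find one.

Take a polygon containing $a,b,c,d$. One of its sides joins $A$ to $B$. Among its sides and diagonals
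$uv$ with $u\in A$ and $v\in B$, choose one with $[u,v]$ maximal. As $c\in(v,u)$, the polygon contains
a triangle $u<v<w$, and $w\notin A\cup B$ by maximality. So $uw$ joins $A$ to $C$, or $vw$ joins $B$
to $D$. This edge has marked points on both sides, so it is an arc.
\end{proof}

\subsection{The three types of crossing}\label{types}

This subsection is needed only for Corollary~\ref{modules}. Let $a<b<c<d$ be a crossing of arcs
$\gamma_1,\gamma_2\notin T$, and put $M_i=M(\gamma_i)$. The following terminology is that of \cite{CS}.

The crossing is \emph{in a module} if some arc of $\tT$ crosses both $ac$ and $bd$. The arcs that do
so form the \emph{overlap}. Otherwise the two chords meet inside a triangle $\Delta$, and no side of
$\Delta$ is crossed by both. Each chord either crosses two sides of $\Delta$, or crosses one side and
ends at the opposite vertex. The crossing is \emph{in an arrow} if each chord crosses one side, and
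\emph{in a $3$-cycle} if one of them crosses two.

We call the crossing \emph{exact} if no arc of $\tT$, other than $ad$ or $bc$, joins $[a,b]$ to $[c,d]$.

\begin{Lemma}\label{exact}
If a crossing is in a module or in an arrow, then either it or its opposite is exact, but not both.
If it is in a $3$-cycle, then neither is exact.
\end{Lemma}

\begin{proof}
The statement is unchanged when we rotate the labels $a,b,c,d$.

For a crossing in a module we may therefore assume that an arc of $\tT$ joins $(b,c)$ to $(d,a)$. Then
the opposite crossing is not exact. The crossing itself is exact, because every chord from $[a,b]$ to
$[c,d]$ crosses this arc.

For a crossing in an arrow we may assume that $\Delta$ has vertices $d,a,w$. As $aw$ crosses $bd$ and
$dw$ crosses $ac$, we have $w\in(b,c)$. The arc $aw$ shows that the opposite crossing is not exact.
Every chord from $[a,b]$ to $[c,d]$ other than $ad$ crosses $aw$ or $dw$, so the crossing is exact.

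For a crossing in a $3$-cycle we may assume that $\Delta$ has vertices $a<u<v$, that $ac$ crosses $uv$,
and that $bd$ crosses $au$ and $av$. Then $u\in(b,c)$ and $v\in(c,d)$. The arcs $av$ and $au$ show
that neither crossing is exact.
\end{proof}

At an exact crossing we say that \emph{$M_1$ crosses $M_2$}, in a module or in an arrow. To compare
this with \cite{CS}, read the string $w_1$ of $M_1$ from $b$ to $d$, and the string $w_2$ of $M_2$ from
$a$ to $c$. In the first case of the proof, $w_1=P_1mS_1$ and $w_2=P_2mS_2$, where $m$ is the overlap.
By the proof of Lemma~\ref{hom}, $m$ gives a quotient of $M_2$ and a submodule of $M_1$. The modules
$M_3$ and $M_4$ have the strings $P_1mS_2$ and $P_2mS_1$. In the second case $M_3$ has the string
$w_1\alpha w_2$, where $\alpha$ is the arrow $aw\to dw$, and $M_4=0$. These are the configurations and
the modules of \cite[Section 3]{CS}.

\subsection{Passing to a finite cover}

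Let $\pi'$ be a normal subgroup of finite index in $\pi$, and put $G=\pi/\pi'$. Then $S'=\tS/\pi'$ is a
marked surface, with a covering map $p\colon S'\to S$ and a triangulation $T'=p^{-1}T$. We write $Q'$,
$J'$, $\Gamma'$, $\C'$ and $M'(xy)$ for the associated objects. Everything above applies to $S'$. The
two surfaces have the same universal cover, so a chord defines an object both of $\C'$ and of $\C$.
The group $G$ acts on $\Gamma'$, and hence on $\C'$ and $\md J'$, compatibly with its action on arcs.

Part (2) of the next proposition is \cite[Proposition 3.6]{PS} when $|G|$ is invertible in $k$. The
proof below works in any characteristic.

\begin{Proposition}\label{push}
There is a triangle functor $p_*\colon\C'\to\C$ with the following properties.
\begin{enumerate}
\item $p_*(xy)\cong xy$ for every chord $xy$.
\item There are natural identifications $p_*(gX)=p_*X$ for $g\in G$, and $p_*$ induces isomorphisms
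\[
\bigoplus_{g\in G}\Ext^1_{\C'}(gX,Y)\longrightarrow\Ext^1_\C(p_*X,p_*Y).
\]
\end{enumerate}
There is also an exact functor $p_*\colon\md J'\to\md J$ which sends $M'(xy)$ to $M(xy)$ and satisfies
the analogue of \textup{(2)}.
\end{Proposition}

\begin{proof}
Sending each path to the sum of its lifts defines an algebra homomorphism $\Gamma\to\Gamma'$ with
$G$-invariant image. It commutes with the differentials, because the triangles of $T'$ are the lifts
of those of $T$. A path has a unique lift with a given start, and a unique lift with a given end. So
for each vertex $j$ of $Q'$ we have
\begin{equation}\label{free}
e_j\Gamma'\cong e_{p(j)}\Gamma\qquad\text{and}\qquad\Gamma'e_j\cong\Gamma e_{p(j)}
\end{equation}
as right and left dg $\Gamma$-modules respectively. Let $p_*$ be restriction of scalars and
$p^*=-\otimes_\Gamma\Gamma'$ its left adjoint. By \eqref{free}, both functors preserve
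quasi-isomorphisms, perfect modules and finite dimensionality of cohomology. They therefore descend,
together with the unit and counit, to adjoint triangle functors between $\C'$ and $\C$.

(2) The dg module $gX$ consists of symbols $gx$, with $(gx)(gy)=g(xy)$ for $x\in X$ and $y\in\Gamma'$.
The map $x\mapsto gx$ identifies $p_*X$ with $p_*(gX)$. The natural map
\[
p^*p_*X\longrightarrow\bigoplus_{g\in G}gX,\qquad x\otimes y\longmapsto\big((gx)y\big)_g,
\]
is an isomorphism, since by \eqref{free} it identifies both sides at the vertex $j$ with
$\bigoplus_gXe_{g^{-1}j}$. Under this isomorphism the unit $p_*X\to p_*p^*p_*X$ becomes the diagonal.
So the map in (2) is the adjunction isomorphism.

The same argument applies to $J\to J'$ and to the derived categories of these algebras. It is clear
from the bases that restriction sends $M'(xy)$ to $M(xy)$. This proves the last assertion.

(1) For $xy\in\tT$ this is \eqref{free}, and for a boundary segment both sides are zero. For any other
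chord, we first recall how the object is recovered from its module. Let
\[
\Gamma_0[-1]\longrightarrow X\longrightarrow\Gamma_1\stackrel{f}{\longrightarrow}\Gamma_0
\]
be a triangle in $\per\Gamma$, where $\Gamma_0,\Gamma_1\in\add\Gamma$ and $H^0f$ is a minimal projective
presentation of $M(xy)$. Then $FX\cong M(xy)$. Since $\Hom_\C(\Gamma_0[-1],\Gamma)=0$, a summand of $X$
in $\add\Gamma\subset\C$ would be a summand of $\Gamma_1$ killed by $f$. Minimality excludes this, so
$X\cong xy$ in $\C$.

Now take such a triangle over $\Gamma'$. Restriction from $J'$ to $J$ is exact, and by \eqref{free} it
preserves projective modules and their radicals. So it preserves minimal projective presentations, and
$p_*$ turns our triangle into one of the same kind for $M(xy)$.
\end{proof}

We now choose the cover. Given arcs $\gamma_1,\gamma_2$, fix a lift $ac$ of $\gamma_2$. The crossings
of $\gamma_1$ with $\gamma_2$ correspond to the finitely many lifts $bd$ of $\gamma_1$ that cross $ac$.
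Let $P$ be a polygon containing $x$, $x^-$ and $x^+$ for every endpoint $x$ of $ac$ and of these
lifts. As $P$ is compact, only finitely many $g\in\pi\setminus\{1\}$ satisfy $gP\cap P\neq\emptyset$.
By residual finiteness we can choose $\pi'$ to contain none of them. Then the translates $gP$, for
$g\in\pi'$, are pairwise disjoint. We say that such a cover is \emph{adapted} to $\gamma_1,\gamma_2$.

\begin{Corollary}\label{adapted}
In an adapted cover, any two chords $\xi,\zeta$ of $P$ satisfy
\begin{equation}\label{local}
\dim\Ext^1_{\C'}(\xi,\zeta)=
\begin{cases}1&\text{if $\xi$ and $\zeta$ cross,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Moreover $p_*$ induces isomorphisms
\begin{align}
\bigoplus_{bd}\Ext^1_{\C'}(bd,ac)&\longrightarrow\Ext^1_\C(\gamma_1,\gamma_2),\label{sumC}\\
\bigoplus_{bd}\Ext^1_{J'}(M'(bd),M'(ac))&\longrightarrow\Ext^1_J(M(\gamma_1),M(\gamma_2)),\label{sumJ}
\end{align}
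where $bd$ runs over the lifts of $\gamma_1$ crossing $ac$, and $\gamma_1,\gamma_2\notin T$ in \eqref{sumJ}.
\end{Corollary}

\begin{proof}
For $1\neq g\in\pi'$ the chords $g\xi$ and $\zeta$ lie in disjoint polygons, so they do not cross. Thus
\eqref{local} is Proposition~\ref{count}(2) for $S'$.

The summands in Proposition~\ref{push}(2) are indexed by the $\pi'$-orbits of lifts of $\gamma_1$. An
orbit contains at most one chord of $P$, hence at most one chord crossing $ac$. If it contains no
chord crossing $ac$, then its summand vanishes, by Proposition~\ref{count}(2) for $\C'$ and then by
\eqref{AR} for $J'$.
\end{proof}

\section{Triangles in the cluster category and extensions of string modules}

\begin{Theorem}\label{main}
Let $\gamma_1,\gamma_2$ be arcs, possibly equal. For every crossing of $\gamma_1$ with $\gamma_2$, with
smoothings labelled as in Figure~\ref{quad}, there are non-split triangles
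\[
\gamma_2\to\gamma_3\oplus\gamma_4\to\gamma_1\to\gamma_2[1]
\qquad\text{and}\qquad
\gamma_1\to\gamma_5\oplus\gamma_6\to\gamma_2\to\gamma_1[1]
\]
in $\C$, where boundary segments are zero. They can be chosen so that, as the crossing varies, they
form bases of $\Ext^1_\C(\gamma_1,\gamma_2)$ and $\Ext^1_\C(\gamma_2,\gamma_1)$.
\end{Theorem}

The proof is in Section~\ref{proof}. We first derive the consequences for the Jacobian algebra.

\begin{Corollary}\label{modules}
Let $\gamma_1,\gamma_2\notin T$ be arcs, possibly equal, and write $M_i=M(\gamma_i)$.
\begin{enumerate}
\item A crossing at which $M_1$ crosses $M_2$ in a module or in an arrow gives a non-split exact sequence
\[
0\longrightarrow M_2\longrightarrow M_3\oplus M_4\longrightarrow M_1\longrightarrow0 .
\]
It has two non-zero middle terms in the first case and one in the second. At any other crossing, in
particular at one in a $3$-cycle, $\dim(M_3\oplus M_4)<\dim(M_1\oplus M_2)$, so there is no such sequence.
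\item These sequences form a basis of $\Ext^1_J(M_1,M_2)$.
\item If $t$ of the crossings of $\gamma_1$ with $\gamma_2$ are in a $3$-cycle, then
\[
\dim\Ext^1_J(M_1,M_2)+\dim\Ext^1_J(M_2,M_1)=\Int(\gamma_1,\gamma_2)-t .
\]
For $\gamma_1=\gamma_2$, each self-crossing in a $3$-cycle contributes $2$ to $t$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We work in an adapted cover, so that $F$ and $h$ refer to $\C'$. Fix a crossing and put $X=bd$ and
$Y=ac$. Theorem~\ref{main} for $S'$ gives a non-split triangle with middle term $E=bc\oplus ad$. Its
connecting map $\varepsilon$ spans $\Hom_{\C'}(X,Y[1])$, by \eqref{local}. Consider the exact sequence
\[
F(X[-1])\xrightarrow{F(\varepsilon[-1])}FY\longrightarrow FE\longrightarrow FX
\xrightarrow{F\varepsilon}F(Y[1]).
\]
As $F$ is full, $F\varepsilon=0$ if and only if $h(X,Y[1])=0$. By Proposition~\ref{count}(1), this means
that no arc of $\tT$ joins $[a,b)$ to $[c,d)$. Likewise $F(\varepsilon[-1])=0$ if and only if
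$h(X[-1],Y)=0$, that is, no arc joins $[a^+,b^+)=(a,b]$ to $[c^+,d^+)=(c,d]$. Together these two
conditions say that the crossing is exact.

If the crossing is exact, then $0\to FY\to FE\to FX\to0$ is exact. It does not split, because $ac$
differs from $bc$ and $ad$ as an arc of $S'$. By \eqref{AR} it spans $\Ext^1_{J'}(FX,FY)$.

If the crossing is not exact, then $\dim FE<\dim FX+\dim FY$, and $h(X,Y[1])=1$ or $h(X[-1],Y)=1$.
Applying \eqref{palu} to $X,Y$ or to $X[-1],Y[-1]$ gives $h(Y,X[1])=0$ or $h(Y[-1],X)=0$. Hence
$\Ext^1_{J'}(FX,FY)=0$ by \eqref{AR}.

Now (1) and (2) follow from \eqref{sumJ} and the description of $M_3,M_4$ in Section~\ref{types}.
Part (3) follows from (2) and Lemma~\ref{exact}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}

The second triangle is the first triangle of the opposite crossing, so it suffices to treat the first.
Take an adapted cover and fix a crossing $a<b<c<d$. In what follows $\Hom$ and $\Ext^1$ are taken in
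$\C'$. By \eqref{local}, the space $\Ext^1(bd,ac)$ is spanned by one non-split triangle
\begin{equation}\label{tri}
ac\longrightarrow E\longrightarrow bd\stackrel{\varepsilon}{\longrightarrow}(ac)[1].
\end{equation}
We show that $E\cong bc\oplus ad$. This proves the theorem: by Proposition~\ref{push}(1) the image of
\eqref{tri} under $p_*$ has the required terms, and by \eqref{sumC} these images form a basis of
$\Ext^1_\C(\gamma_1,\gamma_2)$. In particular they do not split.

Let $Z$ be an indecomposable summand of $E$.

\medskip
\noindent\emph{Step 1: We have}
\begin{equation}\label{four}
\Ext^1(bd,Z)=0=\Ext^1(Z,ac),\qquad \Ext^1(a^-c^-,Z)\neq0\neq\Ext^1(Z,b^+d^+).
\end{equation}
Applying $\Hom(bd,-)$ to \eqref{tri} gives an exact sequence
\[
\Hom(bd,bd)\longrightarrow\Ext^1(bd,ac)\longrightarrow\Ext^1(bd,E)\longrightarrow\Ext^1(bd,bd)=0 .
\]
The first map sends the identity to $\varepsilon$, so it is onto and $\Ext^1(bd,E)=0$. Dually
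$\Ext^1(E,ac)=0$.

If the component $ac\to Z$ were zero, the projection $E\to Z$ would factor through $bd$. Then $Z\to bd$
would be a split monomorphism, hence an isomorphism, and \eqref{tri} would split. So $\Hom(ac,Z)\neq0$,
and dually $\Hom(Z,bd)\neq0$. By \eqref{shift} these are the last two spaces in \eqref{four}.

\medskip
\noindent\emph{Step 2: $Z$ is a chord of $P$.}
If $FZ=0$, then $Z$ is an arc of $T'$. By \eqref{four} and Proposition~\ref{count}(2) it has a lift
crossing $b^+d^+$, and this lift is a diagonal of $P$.

Otherwise $FZ$ is an indecomposable module. Since $M'(ac)\to FE\to M'(bd)$ is exact, $FZ$ is supported
on images of diagonals of $P$. By Section~\ref{strings} it comes from a path in the dual tree, and this
path consists of diagonals of the polygons $gP$ with $g\in\pi'$. These polygons are disjoint, so the
path lies in one of them, which we may take to be $P$. In particular the path is finite, and $FZ$ is
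the string module of a chord of $P$.

\medskip
\noindent\emph{Step 3: $Z$ is $ad$ or $bc$.}
By \eqref{local} and \eqref{four}, the chord $Z$ crosses $a^-c^-$ but not $ac$. So $Z=xy$ with
$x\in[a,c)$ and $y\in[c,a)$, and either $x=a$ or $y=c$. Similarly $Z$ crosses $b^+d^+$ but not $bd$, so
one of its endpoints is $b$ or $d$. If $x=a$ this forces $y=d$, and if $y=c$ it forces $x=b$.

\medskip
\noindent\emph{Step 4: The multiplicities are one.}
By Step 3 we have $E\cong(ad)^m\oplus(bc)^n$. Suppose that $ad$ is not a boundary segment, that is,
$d\neq a^-$. Then $a^-d^-$ crosses $ad$ and $bd$, but not $ac$ or $bc$. Since
$\Hom(ad,-)\cong\Ext^1(a^-d^-,-)$, formula \eqref{local} gives $\dim\Hom(ad,E)=m$ and
$\dim\Hom(ad,bd)=1$. It also gives the zeros in the exact sequence
\[
0=\Hom(ad,ac)\longrightarrow\Hom(ad,E)\longrightarrow\Hom(ad,bd)\longrightarrow\Ext^1(ad,ac)=0 .
\]
Hence $m=1$. Replacing $(a,b,c,d)$ by $(c,d,a,b)$ shows that $n=1$ unless $bc$ is a boundary segment.
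As boundary segments are zero, $E\cong bc\oplus ad$. \qed

\section{Example}

Let $S$ be an annulus with one marked point on each boundary component. For every triangulation, $J$ is
the path algebra of the Kronecker quiver. The cover $\tS$ is a strip, and every arc of $\tT$ joins its
two boundary lines. Number the marked points on one line by the integers, so that $i^+=i+1$. For
$n\geq0$ let $R_n$ be the image in $S$ of the chord from $0$ to $n+1$. Then $R_0$ is a boundary segment,
and $M(R_n)$ is a regular module with dimension vector $(n,n)$.

The arc $R_n$ has $n$ self-crossings, given by
\[
(a,b,c,d)=(0,\;j,\;n+1,\;n+1+j),\qquad 1\leq j\leq n .
\]
By Theorem~\ref{main}, the space $\Ext^1_\C(R_n,R_n)$ has a basis consisting of $2n$ triangles
\[
R_n\to R_{n-j}\oplus R_{n+j}\to R_n\to R_n[1],\qquad
R_n\to R_{j-1}\oplus R_{j-1}\to R_n\to R_n[1].
\]
The crossings listed are exact, since no arc of $\tT$ has both ends on the same line. So the first
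family gives a basis of $\Ext^1_J(M(R_n),M(R_n))$, which has dimension $n$.

For $j=n$ the crossing is in an arrow. For $j<n$ it is in a module, and the overlap is the string of
the self-crossing arc $R_{n-j}$. For these $j$ the second triangle is an instance of
\cite[Question 4.3]{CS}. Here it can be checked directly. The module $M(R_n)$ corresponds to
$k[z]/(z^n)$ in a homogeneous tube, and $R_n[1]\cong R_n$. Multiplication by $z^{j-1}$ has kernel and
cokernel isomorphic to $M(R_{j-1})$. As $J$ is hereditary, its cone is
$R_{j-1}[1]\oplus R_{j-1}\cong R_{j-1}\oplus R_{j-1}$, in agreement with the theorem.

\end{document}
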